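# Counting on Path Decompositions at the Speed of the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tight algorithms for width parameters are usually found one problem at a time, by discovering that the natural dynamic programming table is redundant. We show that for exact counting on linear layouts, the optimal compression can be found automatically. Take any dynamic program that keeps constantly many states per boundary element and updates its table by local linear maps over the rationals. On instances of width $k$ and size $N$, we evaluate it in time $\mathrm{rk}(k)\cdot N^{O(1)}$, where $\mathrm{rk}(k)$ is the rank of its Hankel matrix. This rank is itself computable in time polynomial in $k$.

We also prove a converse. Evaluating the program on instances that may branch between operations is equivalent to #3-SAT at pathwidth $\log_2\mathrm{rk}(k)\pm o(k)$. A single unknown constant therefore determines the optimal base for all these problems. As an application, we determine the optimal base for counting degree-constrained spanning trees, and show that Cut&Count cannot be derandomized at its own speed by a symmetric, cancellation-free dynamic program.

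## 1 Introduction

Many hard problems can be solved in time $O^*(c^k)$ on a path decomposition of width $k$. Since the work of Lokshtanov, Marx and Saurabh [15], much effort has gone into finding the best base $c$. Often it is smaller than the number of states that the obvious algorithm keeps per vertex.

Connectivity problems give the best-known examples. Cut&Count [8] replaces partitions of a bag by two-colorings. Cygan, Kratsch and Nederlof [7] lowered the base for Hamiltonian Cycle further, from $4$ to $2+\sqrt2$. For spanning trees whose degrees lie in prescribed subsets of $\{1,\dots,r\}$, Bojikian, Firbas, Ganian, Hoang and Szilágyi [4] introduced *lazy coloring*, which lowers the base from $2r+2$ to $2r$, and they gave a matching reduction. Related rank arguments are known for counting colorings [11] and for anti-factors [18].

In these examples the relevant quantity is the rank of a matrix that records how partial solutions on the two sides of a separator combine. Each example nevertheless needs its own compressed table and its own encoding for the lower bound. This leads to a general question.

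> Is the rank always attainable, and is it always optimal?

Two earlier results come closest. Lovász [16, Chapter 6] showed that finite connection rank gives a linear-time algorithm for each fixed width. His algorithm uses precomputed dense matrices, so a single step can cost the square of the rank. Curticapean, Lindzey and Nederlof [6] turned a rank bound into a tight lower bound for counting Hamiltonian cycles, using structure specific to that problem.

The lower-bound side has also changed recently. Subexponential algorithms for 3-SAT have been announced (see Gaspers [10] for a proof and the history), so the Strong Exponential Time Hypothesis no longer supports lower bounds. Lampis's *primal pathwidth SETH* [14], or pw-SETH, remains open to our knowledge. We state our hardness results as equivalences, so they do not depend on its fate.

**Contributions.** We answer the question affirmatively over the rationals. We call a finite description of a local linear dynamic program a *scheme*. The slots of a scheme may represent bag vertices, cut edges or labels, so the results apply to pathwidth, cutwidth and linear clique-width.

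Theorem 1 evaluates every scheme in time proportional to its rank, with polynomial overhead. Theorem 2 reduces scheme evaluation to #3-SAT and back. Theorems 4 and 5 apply this to the problem studied in [4]. In Table 1, $\kappa\le1$ is the infimum of all $\alpha$ such that #3-SAT can be solved in time $O^*(2^{\alpha p})$, given a path decomposition of width $p$ of the primal graph. The pw-SETH implies $\kappa=1$.

| Problem | Algorithm | Optimal base |
|---|---|---|
| Any scheme with $\mathrm{rk}(k)^{1/k}\to\rho\ge1$ | $O^*(\mathrm{rk}(k))$ | $\rho^\kappa$ |
| Counting degree-constrained spanning trees, $r\ge4$ | $O^*((4r-2)^k)$ | $(4r-2)^\kappa$ |

*Table 1. The optimal base is the infimum of all $c\ge1$ for which a deterministic $O^*(c^k)$ algorithm exists.*

We do not settle the question, recalled in [4], of whether Cut&Count can be derandomized without loss. Theorem 5 only rules out one route. Our results also do not cover join nodes or computation modulo a fixed prime.

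**Paper Organization.** Section 2 states the results and explains the ideas, and Section 3 gives the definitions. Section 4 contains the algorithm, Section 5 the equivalence, and Section 6 the application to spanning trees.

## 2 Technical Overview

### 2.1 The Algorithm

A scheme with $d$ states maintains a vector in a space of dimension $\Theta(d^k)$. Its operations either touch a constant number of slots or exchange two slots. An instance is a directed acyclic graph labeled by operations, and its value is a sum over paths. Generic minimization of weighted automata [20] gives a state space of dimension $\mathrm{rk}(k)$, but it is slow and destroys sparsity.

We use the fact that the slots can be permuted. By Schur–Weyl duality, the table splits into irreducible representations of $S_k$, and each occurs only polynomially often. Both the reachable vectors and the useless vectors form $S_k$-invariant subspaces. All redundancy therefore lies in the multiplicity spaces, which together form a *core* of polynomial dimension. We minimize the core. In Young's seminormal basis, every operation then remains sparse.

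**Theorem 1.** *For every scheme $\mathcal A$, the number $\mathrm{rk}(k)$ can be computed in time $k^{O(1)}$. An instance of $\mathrm{Eval}(\mathcal A)$ of width $k$ and size $N$ can be solved deterministically in time $(1+\mathrm{rk}(k))\cdot N^{O(1)}$.*

The basis we use is classical. It underlies Clausen's fast Fourier transform [5] and the quantum Schur transform [1].

### 2.2 The Lower Bound

Some irreducible representation accounts for an inverse-polynomial fraction of the rank. On it, linear combinations of permutations can act as arbitrary matrices. We divide its basis indices into about $\sqrt k$ fields and use them as the memory of a counting machine. Computing inside an irreducible representation by exchanges is an idea from quantum computation [13].

**Theorem 2.** *For every scheme there is a function $\delta_k=O(\sqrt k\log k)$ such that the following hold whenever $\mathrm{rk}(k)\ge1$.*

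1. *An instance of width $k$ and size $N$ reduces to two instances of #3-SAT of pathwidth $\log_2\mathrm{rk}(k)+\delta_k+O(\log N)$.*
2. *An instance of #3-SAT of size $N$ and pathwidth at most $\log_2\mathrm{rk}(k)-\delta_k$ reduces to one instance of width $k$.*

*Both reductions take time $2^{\delta_k}N^{O(1)}$.*

**Corollary 3.** *If $\mathrm{rk}(k)^{1/k}\to\rho\ge1$, then the optimal base for $\mathrm{Eval}(\mathcal A)$ is $\rho^\kappa$.*

The lower bound uses the ability of an instance to choose between operations. A particular graph problem inherits it once the problem can express such choices. Some condition of this kind is needed, since unconstrained spanning trees can be counted in polynomial time.

### 2.3 Degree-Constrained Spanning Trees

For the problem of [4], the only gadgets we need are optional edges and a way to pass a vertex's role to a fresh vertex.

**Theorem 4.** *Fix $r\ge4$. Given a graph with a path decomposition of width $k$ and sets $D(v)\subseteq\{1,\dots,r\}$, the spanning trees $T$ with $\deg_T(v)\in D(v)$ for all $v$ can be counted in time $O^*((4r-2)^k)$. The optimal base for this problem is $(4r-2)^\kappa$.*

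Cut&Count needs randomness because solutions can cancel. The determinant approach [3] avoids this by making every solution contribute positively. We show that its larger base cannot be improved by choosing other positive contributions, provided that renaming the slots acts as a representation of $S_k$.

**Theorem 5.** *Fix $r\ge3$. For every large $k$ there are forests $F,F'$, each with $k$ numbered boundary vertices, with the following property. Call $\pi\in S_k$ good if gluing $F$ to $F'$ along $\pi$ gives a tree whose boundary vertices all have degree $r$. Suppose that a real representation $W$ of $S_k$ has a vector $x$ and a functional $y$ such that $y(\pi x)>0$ for good $\pi$ and $y(\pi x)=0$ otherwise. Then $\dim W\ge(4r-2)^k/k^{O(1)}$.*

## 3 Preliminaries

Constants in asymptotic notation may depend on the scheme. Logarithms are binary.

**Schemes.** A *scheme* $\mathcal A$ consists of the following data.

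- A set $Q$ of $d$ states. We put $U=\mathbb Q^Q$.
- A symmetric function $\sigma:Q\times Q\to\{1,-1\}$.
- A finite-dimensional rational *control space* $H$, with a vector $h$ and a functional $h^*$.
- An integer $a\ge1$ and finitely many linear maps on $U^{\otimes a}\otimes H$, called *gates*.
- A nonzero vector $u\in U$ and a nonzero functional $u^*$, each supported on a set of states on which $\sigma$ is identically $1$.

Ordinary dynamic programs have $\sigma\equiv1$. The signs accommodate algorithms based on determinants.

At width $k\ge a$, the table lies in $V=U^{\otimes k}\otimes H$. A *letter* is either a gate, applied to the last $a$ slots and the control space, or a *swap* $\tau_j$. The swap acts on slots $j,j+1$ by $p\otimes q\mapsto\sigma(p,q)\,q\otimes p$. The swaps satisfy the Coxeter relations, so they define an action of $S_k$.

For a word $w$, let $A_w$ apply its letters in order. Put
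$$v=u^{\otimes k}\otimes h,\qquad v^*=(u^*)^{\otimes k}\otimes h^*,\qquad \mathrm{val}(w)=v^*(A_wv).$$
The *Hankel matrix* has entry $\mathrm{val}(ww')$ in position $(w,w')$, and $\mathrm{rk}(k)$ is its rank. Suppose that words describe graphs with $k$ boundary vertices and that $\mathrm{val}$ is a graph parameter. Then $\mathrm{rk}(k)$ is at most the rank of that parameter's $k$-th connection matrix.

An instance of $\mathrm{Eval}(\mathcal A)$ consists of $k$, written in unary, and a directed acyclic graph with a source and a sink. Each arc carries a word and a rational weight. The task is to compute
$$\sum_{P\text{ a source–sink path}}\mathrm{weight}(P)\cdot\mathrm{val}(\mathrm{word}(P)),$$
where weights multiply along $P$. Using $A_w$ in place of $\mathrm{val}(w)$, an instance also defines an operator on $V$. Parallel and series composition give sums and products of these operators.

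We may assume that each arc has at most one letter and has weight $\pm1$. To achieve this, number the nodes topologically and multiply arc $(i,j)$ by $D^{j-i}$, where $D$ is a common denominator. Then replace each integer weight by a subgraph with that many paths, using its binary expansion. This takes polynomial time and scales the value by a known factor.

**Register programs.** A *register program* of width $m$ acts on $m$ bits. Each step applies a $0/1$ matrix to at most three of them. Its value is the number of runs from the all-zero state to the all-zero state.

Register programs are equivalent to #3-SAT up to an additive constant in the width (compare [12, 14]). Given a formula, follow its path decomposition: guess a bit when a variable is introduced, test each clause, and reset the bit when the variable is forgotten. Conversely, introduce fresh variables for the outputs of each step, and encode the step by a constant-size 3-CNF formula whose auxiliary variables are uniquely determined. Both translations preserve the count.

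**Representations of $S_n$.** We use the following standard facts [19]. The irreducible rational representations $S^\lambda$ are indexed by Young diagrams with $n$ boxes and are absolutely irreducible. Restricting $S^\lambda$ to $S_{n-1}$ gives one copy of $S^\mu$ for each $\mu$ obtained by removing a box.

A *path* is a sequence of diagrams, each adding one box to the previous one. The module $S^\lambda$ has a *seminormal basis* indexed by the paths $T=(T_0,\dots,T_n)$ from $\emptyset$ to $\lambda$. We write $n_\lambda$ for their number. The basis has these properties.

- **(Y1)** The vector of $T$ lies in the $T_j$-isotypic component for $S_j$, for every $j$. This determines it up to scaling.
- **(Y2)** The element $X_j=\sum_{i<j}(i\,j)$ multiplies this vector by the *content* of its $j$-th box, which is the column number minus the row number. Distinct boxes that can be added to a diagram have distinct contents.
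- **(Y3)** If $T'\ne T$ differs from $T$ only at level $j$, then the vector of $T'$ has a nonzero coefficient in the image of the vector of $T$ under $(j\ \ j{+}1)$.

For given $T$ and $j$ there is at most one such $T'$. Any two paths of length $b$ with the same endpoints are connected by $O(b^2)$ such changes.

We also use Pieri's rules. Inducing from $S^\mu$ together with a trivial representation adds a horizontal strip to $\mu$ in all possible ways. With a sign representation, it adds a vertical strip.

## 4 The Upper Bound

### 4.1 The Multiplicity Spaces

Let $E_n$ be the algebra of operators on $U^{\otimes n}$ that commute with $S_n$. By the double centralizer theorem,
$$U^{\otimes n}\cong\bigoplus_{\lambda\in\Lambda_n}S^\lambda\otimes M_\lambda,$$
where $\Lambda_n$ is the set of diagrams that occur and the $M_\lambda$ are the absolutely simple $E_n$-modules. We set $M_\lambda=0$ for all other diagrams. The polynomial bound below is well known [2]. We need the accompanying construction.

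**Lemma 6.** *We have $\sum_{\lambda\in\Lambda_n}(\dim M_\lambda)^2\le(n+1)^{d^2}$. In time $k^{O(1)}$ one can compute, for all $n\le k$, the set $\Lambda_n$, the modules $M_\lambda$, and $E_n$-module isomorphisms*
$$\phi_\mu:M_\mu\otimes U\longrightarrow\bigoplus_{\lambda=\mu+\square}M_\lambda\qquad(\mu\in\Lambda_{n-1}).$$

*Proof.* Consider the orbits of $S_n$ on pairs in $Q^n\times Q^n$. An orbit is determined by how often each pair of states appears, so there are at most $(n+1)^{d^2}$ orbits.

For an operator in $E_n$, one entry on an orbit determines all the others up to prescribed signs. These conditions are consistent unless some pair $(p,q)$ with $\sigma(p,p)\sigma(q,q)=-1$ is repeated, in which case the entries vanish. Thus $E_n$ has a basis of $0,\pm1$ matrices, one for each consistent orbit. This proves the bound. Any entry of a basis matrix can be computed by sorting.

We have $E_n\subseteq E_{n-1}\otimes\mathrm{End}(U)$. This inclusion is explicit: fixing the last row state and the last column state of a basis matrix gives zero or, up to sign, a basis matrix of $E_{n-1}$. We can therefore compute the multiplication tables level by level. Their entries are integers of absolute value at most $d^n$.

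The center of $E_n$ is a product of copies of $\mathbb Q$. Its primitive idempotents $z_\lambda$ can be found in polynomial time by simultaneous diagonalization [9].

To construct $M_\lambda$, we find a rank-one idempotent in the matrix algebra $z_\lambda E_n$. For a vector $c$ of state counts, let $p_c\in E_n$ project onto the tuples with those counts. The span of these tuples is induced from a product of trivial and sign representations. So the rank of $p_c$ on $M_\lambda$ counts the ways to build $\lambda$ from $d$ successive strips of sizes $c_1,\dots,c_d$. A strip is horizontal or vertical according to the value of $\sigma(q,q)$ for its state $q$.

Choose each strip as large as possible inside $\lambda$. There is a unique largest choice, because the union of two strips of the same kind over a diagram is again such a strip. By induction, each diagram in this greedy sequence contains the corresponding diagram of any other sequence. Hence the greedy sequence reaches $\lambda$, and it is the only sequence with its strip sizes.

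So some $p_c$ has rank one on $M_\lambda$. We find it by testing whether $\dim(p_cz_\lambda E_np_c)=1$, and take $M_\lambda=E_nz_\lambda p_c$.

Finally, the branching rule gives
$$M_\mu\otimes U\cong\mathrm{Hom}_{S_{n-1}}(S^\mu,U^{\otimes n})\cong\bigoplus_{\lambda=\mu+\square}M_\lambda .$$
We find $\phi_\mu$ by solving linear equations for the homomorphisms to each simple module. To identify the diagram belonging to each module, use $X_1+\dots+X_n\in E_n$. Its entries are easy to compute, and by (Y2) it acts on $M_\lambda$ as the sum of the contents of $\lambda$. This distinguishes the summands.

Each module is constructed directly from an integer multiplication table, so all numbers have polynomially many bits. ∎

### 4.2 The Path Basis

Put $C_\lambda=M_\lambda\otimes H$ for $\lambda\in\Lambda_k$. Applying the maps $\phi_\mu$ from left to right identifies $V$ with $\bigoplus_T C_{T_k}$. Here $T$ ranges over the paths from $\emptyset$ to a diagram in $\Lambda_k$. We write $[T,x]$ for the vector $x$ in the summand of $T$.

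The *core* is $C=\bigoplus_{\lambda\in\Lambda_k}C_\lambda$. It has polynomial dimension.

**Lemma 7.** *The following hold, and all the scalars and maps involved can be computed in time $k^{O(1)}$.*

1. *We have $\tau_j[T,x]=\alpha[T,x]+\beta[T',x]$, where $T'$ differs from $T$ only at level $j$. If such a path exists then $\beta\ne0$, and otherwise the second term is absent. The scalars depend only on $T_{j-1},T_j,T_{j+1}$.*
2. *A gate maps $[T,x]$ to $\sum_{T'}[T',\Gamma_{T',T}\,x]$, where $T'$ agrees with $T$ up to level $k-a$. The map $\Gamma_{T',T}$ depends only on the gate and on the last $a+1$ diagrams of the two paths.*
3. *Let $T^\circ$ be the path of one-row diagrams. Then $v=[T^\circ,c]$ for some $c$. The functional $v^*$ vanishes on all other summands and restricts to some functional $c^*$ on this one.*

*Proof.* For the first claim, put $\nu=T_{j-1}$. The swap acts on $M_\nu\otimes U\otimes U$ and commutes with $E_{j+1}$. After two applications of $\phi$, this space is a sum of simple modules, one for each path of length two from $\nu$. By Schur's lemma, the swap acts by scalars between summands with the same endpoint, and by zero between the others.

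The later maps $\phi$ depend only on that endpoint and the subsequent diagrams, so they preserve these scalars. The summand of $T$ lies in the $T_i$-isotypic component for every $i$. Hence (Y1) and (Y3) give $\beta\ne0$.

For the second claim, a gate acts separately on each summand $M_{T_{k-a}}\otimes U^{\otimes a}\otimes H$. We change basis there by $a$ applications of $\phi$.

For the third claim, both $v$ and $v^*$ are invariant under $S_k$, so they involve only the trivial representation. We compute $c$ and $c^*$ one slot at a time, using the maps $\phi$ for one-row diagrams and their inverses. ∎

We call the maps $\Gamma_{T',T}$ *core maps* and extend them by zero to all of $C$. There are only polynomially many. The next lemma lets an instance address individual paths.

**Lemma 8.** *Let $P,P'$ be paths from a diagram $\mu$ at level $i$ to a common diagram at level $j$. In polynomial time one can construct an instance, using only swaps, whose operator $e_{P',P}$ acts as follows whenever $T_i=\mu$. If $T$ follows $P$ between levels $i$ and $j$, then $[T,x]$ is mapped to $[T',x]$, where $T'$ has $P'$ in place of $P$. Otherwise $[T,x]$ is mapped to zero.*

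*Proof.* Let $c_t$ be the content of the box that $P$ adds at level $t$. By (Y2), we can take
$$e_{P,P}=\prod_{t=i+1}^{j}\ \prod_{\substack{z\in\mathbb Z,\ |z|<k\\ z\ne c_t}}\frac{X_t-z}{c_t-z}.$$
Each $X_t$ is a sum of fewer than $k$ words of swaps, so this expression has polynomial size.

Now pass from $P$ to $P'$ by $O(k^2)$ changes at single levels. For each change, apply the corresponding swap, project onto the new path, and divide by the nonzero scalar $\beta$ of Lemma 7. ∎

### 4.3 Minimizing the Core

Let $\Gamma$ range over products of core maps, including the empty product. Define
$$\widehat R=\mathrm{span}\{\Gamma c\},\qquad \widehat K=\{x\in C: c^*(\Gamma x)=0\text{ for all }\Gamma\}.$$
Each core map goes from one summand $C_\lambda$ to one summand, and $c,c^*$ each involve a single summand. Hence both subspaces split over $\lambda$. Put
$$\overline C_\lambda=\widehat R_\lambda/(\widehat R_\lambda\cap\widehat K_\lambda).$$

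These spaces and the induced core maps are computable in polynomial time. Starting from $c$, repeatedly apply core maps and retain the linearly independent results. Do the same from $c^*$ with the transposed maps. Only products of length at most $\dim C$ are needed.

**Lemma 9.** *We have $\mathrm{rk}(k)=\sum_\lambda n_\lambda\dim\overline C_\lambda$.*

*Proof.* Let $R$ be the span of all $A_wv$. Let $K$ be the common kernel of all $v^*A_w$. By the definition of the Hankel matrix, $\mathrm{rk}(k)=\dim R/(R\cap K)$.

Let $\Gamma:C_\lambda\to C_{\lambda'}$ be a product of core maps, and let $T,T'$ be paths ending at $\lambda,\lambda'$. Consider the operator
$$[T,x]\mapsto[T',\Gamma x],\qquad\text{zero on all other summands}.\tag{1}$$
It is a linear combination of operators $A_w$. Indeed, Lemma 8 with $i=0$ and $j=k$ moves between any two paths with the same endpoint. A gate placed between two projections onto paths gives any one of its core maps.

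Conversely, Lemma 7 shows that every $A_w$ is a linear combination of operators of the form (1). Therefore
$$R=\bigoplus_T[T,\widehat R_{T_k}],\qquad K=\bigoplus_T[T,\widehat K_{T_k}],$$
and the formula follows. ∎

*Proof of Theorem 1.* The numbers $n_\lambda$ are computed by counting paths through the polynomially many diagrams in the sets $\Lambda_n$. Lemma 9 then gives $\mathrm{rk}(k)$.

To evaluate an instance, process its nodes in topological order. At each node, store the weighted sum over all paths from the source as a vector in
$$R/(R\cap K)=\bigoplus_T\overline C_{T_k}.$$
This vector has $\mathrm{rk}(k)$ coordinates. By Lemma 7, a letter sends each coordinate to polynomially many coordinates, with coefficients computable in polynomial time. Using a common denominator for the polynomially many distinct coefficients, all entries have $N^{O(1)}$ bits. At the sink, apply $c^*$ to the summand of $T^\circ$. ∎

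The theorem also applies to decision and optimization. Give each arc an independent random weight from $\{1,\dots,2N\}$. Distinct paths give distinct monomials in these weights. By the Schwartz–Zippel lemma, the value is nonzero with probability at least $1/2$ whenever some path has a nonzero value. Polynomially bounded costs can be tracked in the nodes of the instance.

## 5 The Lower Bound and the Equivalence

For the finitely many small values of $k$, enlarging $\delta_k$ makes Theorem 2 trivial, so let $k$ be large. Call a quantity *small* if it is $2^{O(\sqrt k\log k)}$.

Put $s=\lfloor\sqrt k\rfloor$. Choose levels $0=\ell_0<\dots<\ell_s=k$ whose consecutive differences lie between $s$ and $s+2$. The *milestones* of a path $T$ are $T_{\ell_0},\dots,T_{\ell_s}$. Each has polynomially many possible values, so the number of milestone sequences is small.

Fix a milestone sequence ending at $\lambda$. Let $p_i$ be the number of paths between its $(i-1)$-th and $i$-th members. Then $p_i\le(s+2)!$, which is small. A full path with these milestones is described by $s$ independent *fields*, the $i$-th of which takes $p_i$ values. Summing $\prod_i p_i$ over the milestone sequences ending at $\lambda$ gives $n_\lambda$.

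### 5.1 From #3-SAT to a Scheme

*Proof of Theorem 2(2).* By Lemma 9, some $\lambda$ has $\overline C_\lambda\ne0$ and $n_\lambda\ge\mathrm{rk}(k)/\dim C$. Choose milestones ending at $\lambda$ that maximize $\prod_i p_i$. Then
$$\sum_i\lfloor\log p_i\rfloor\ \ge\ \log\mathrm{rk}(k)-O(\sqrt k\log k).$$
Convert the formula to a register program. Store $\lfloor\log p_i\rfloor$ of its bits in field $i$, by numbering that field's paths. Let $T(z)$ be the path encoding the register contents $z$.

Since $\overline C_\lambda\ne0$, Section 4.3 supplies products $\Gamma,\Gamma'$ of polynomial length such that
$$x=\Gamma c\in C_\lambda,\qquad \gamma=c^*(\Gamma'x)\ne0.$$
The construction of (1) gives two instances of polynomial size. The first maps $v$ to $[T(0),x]$. The second, followed by $v^*$, maps $[T(0),x]$ to $\gamma$ and every other $[T(z),x]$ to zero.

A register step touches at most three fields. Write its matrix on these fields as a sum of matrix units. There are only a small number of them, and each is a product of at most three operators from Lemma 8. These operators preserve the milestones, the other fields and $x$. So an instance of small size performs the step exactly on the span of the vectors $[T(z),x]$.

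Concatenate the first instance, the instances for all the steps, and the second instance. The value is $\gamma$ times the value of the register program. ∎

### 5.2 From a Scheme to #3-SAT

*Proof of Theorem 2(1).* We simulate the algorithm of Theorem 1 one coordinate at a time. A *configuration* consists of a node of the instance, a path $T$, and a basis vector of $\overline C_{T_k}$.

Add a new source and a new sink, each with one configuration, whose transitions carry the coordinates of $c$ and $c^*$. Clear denominators as in Section 3. The desired value is now a known multiple of a sum, over runs through configurations, of products of integer weights.

Encode a configuration by a header and a body. The *header* holds the node, the milestones and the basis vector. It has $O(\sqrt k\log k+\log N)$ bits. The *body* holds the fields consecutively, using $\lceil\log p_i\rceil$ bits for field $i$, followed by zeros. Only diagrams with $\overline C_\lambda\ne0$ occur, and for these $n_\lambda\le\mathrm{rk}(k)$. Hence $\lceil\log\mathrm{rk}(k)\rceil+s$ bits suffice for the body.

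By Lemma 7, a transition reads and changes only the header and at most two adjacent fields. We can therefore list all transitions as *rules*. A rule specifies the old and new contents of these parts, together with a weight. Split each weight into signed powers of two, and add an idle rule of weight one at the sink. The number of rules is a small multiple of $N^{O(1)}$.

One round of the register program guesses the index of a rule in scratch bits. It then goes through the list. For each rule it computes a flag saying whether that rule was guessed. If the flag is set, it does the following.

1. It checks and clears the old header and the affected fields.
2. It permutes the body bits to accommodate the new field lengths.
3. It writes the new contents.
4. For a weight $\pm2^j$, it updates a sign bit, and guesses and erases a spare bit $j$ times.

Finally it erases the index, rejecting indices outside the list. All of these actions are sequences of steps on at most three bits.

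Run as many rounds as there are nodes, starting from the source configuration and accepting at the sink. Requiring a positive or a negative final sign gives two register programs, and the difference of their values is the required sum. Their width and length have the stated bounds. Convert both to #3-SAT. ∎

*Proof of Corollary 3.* Part 1 of Theorem 2 shows that the optimal base is at most $\rho^\kappa$. This settles the case $\rho=1$.

If $\rho>1$, a formula of pathwidth $p$ reduces by part 2 to width $k=p/\log\rho+o(p)$, in time $2^{o(p)}N^{O(1)}$. A suitable $k$ can be found using Theorem 1. An algorithm with base $c<\rho^\kappa$ would then contradict the definition of $\kappa$. ∎

## 6 Degree-Constrained Spanning Trees

### 6.1 The Scheme

We express the determinant approach [3] as a scheme $\mathcal T_r$. Its slot space is
$$U=\mathbb Q[y]/(y^{r+1})\otimes\Lambda(\bar\psi,\psi),$$
where $\Lambda$ denotes the exterior algebra. The states are the monomials. We set $\sigma=-1$ exactly when both states have odd exterior degree. Then $U^{\otimes k}$ is an algebra with generators $y_i,\bar\psi_i,\psi_i$, and swaps exchange indices.

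The vector $u$ is $1$, and $u^*$ extracts the coefficient of $1$. There are three kinds of gates.

- **Edge** multiplies by $y_{k-1}y_k(\bar\psi_{k-1}-\bar\psi_k)(\psi_{k-1}-\psi_k)$.
- **Root** multiplies by $y_k\bar\psi_k\psi_k$. A control bit ensures that it is used exactly once.
- **Close$_j$**, for $1\le j\le r$, maps the state $y^j\bar\psi\psi$ of the last slot to $1$ and all other states to zero.

A word describes a multigraph. Edge joins two current vertices, Root attaches a special leaf, and Close$_j$ retires a vertex with required degree $j$ and starts a fresh one.

The exterior variables compute the square of the determinant of the incidence matrix, with the row of the special leaf removed. They give zero if that matrix is not square. So a word has value $1$ if the retired vertices and the special leaf form a tree with the required degrees and all remaining vertices are isolated. Otherwise it has value $0$.

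In a reachable monomial, a slot of $y$-degree zero has no exterior variables. A monomial lies in $K$ if a slot of $y$-degree $r$ lacks an exterior variable, since that slot can receive no further edge and cannot be closed. Therefore
$$\mathrm{rk}(k)\le2\bigl(1+4(r-1)+1\bigr)^k=2(4r-2)^k.\tag{2}$$

If we omit the variables $\bar\psi$ and multiply from the right, trees have value $\pm1$, and the rank is at most $2(2r)^k$. Theorem 1 with random weights then recovers the running time of lazy coloring [4].

### 6.2 The Cost of Positivity

For even $m$, the *matchings connectivity matrix* is indexed by the perfect matchings on $m$ points. Its entry is $1$ if the two matchings form a Hamiltonian cycle, and $0$ otherwise. Its real rank is at least $4^m/m^{O(1)}$ [6].

*Proof of Theorem 5.* Divide the boundary into classes $B_0,\dots,B_r$. Give $B_0$ and $B_r$ size $k/(4r-2)+O(1)$. Give every other class odd size $4k/(4r-2)+O(1)$, and fix in it a matching that misses one vertex.

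The forest $F$ contains these matchings and a new path. Attach every vertex of $B_r$, and every unmatched vertex of $B_1,\dots,B_{r-1}$, to its own vertex of this path. Add leaves so that the vertices of $B_j$ have degree $j$.

The forest $F'$ also contains the matchings and a new path. Attach every vertex of $B_0$, and the unmatched vertex of $B_1$, to its own vertex of this path. Add leaves so that the vertices of $B_j$ have degree $r-j$.

A permutation is good exactly when it preserves the classes and, in each of $B_1,\dots,B_{r-1}$, the two matchings form a single path.

Let $L\le S_k$ preserve the classes and the matchings. The good permutations form a single double coset $L\pi_0L$. To see this, take two good permutations. In each matched class, an element of $L$ on the $F'$ side carries one resulting path to the other. After that adjustment, the permutations differ by an element of $L$ on the $F$ side.

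Put $\bar x=\sum_{\alpha\in L}\alpha x$ and $\bar y=\sum_{\alpha\in L}y\circ\alpha$. The function $g(\pi)=\bar y(\pi\bar x)$ is constant on double cosets. It therefore equals one positive constant on the good permutations and zero elsewhere.

The matrix with entries $g(\pi'^{-1}\pi)$ has rank at most $\dim W$. After repeated rows and columns are removed, it is block diagonal, with one block for each assignment of the boundary to the classes. Each block is a positive multiple of a Kronecker product of matchings connectivity matrices. To identify them, add one point to each matched class and match it to the unmatched vertex on both sides. Consequently
$$\dim W\ \ge\ \binom{k}{|B_0|,\dots,|B_r|}\prod_{j=1}^{r-1}\frac{4^{|B_j|}}{k^{O(1)}}\ \ge\ \frac{(4r-2)^k}{k^{O(1)}}.\qquad∎$$

The scheme $\mathcal T_r$ can build both forests using a constant number of spare slots, with Root applied at an end of the new path in $F$. Apply Theorem 5 to $R/(R\cap K)$, with $S_k$ permuting the boundary slots. Together with (2), this gives $\mathrm{rk}(k)^{1/k}\to4r-2$. The same lower bound holds for any scheme that gives these gluings positive values on solutions and zero values otherwise.

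### 6.3 Removing the Choices

*Proof of Theorem 4.* For the upper bound, let $G$ have $n\ge2$ vertices. For each edge $e$, subdivide $e$, force both halves, and apply Root and Close$_3$ to the subdividing vertex. Follow the path decomposition. Offer a choice between Edge and the empty word at every other edge, and among the gates Close$_j$ with $j\in D(v)$ at each vertex $v$.

This instance has width $k+O(1)$ and counts the valid trees containing $e$. Sum over $e$ and divide by $n-1$. Theorem 1 and (2) give the running time, and Corollary 3 bounds the optimal base by $(4r-2)^\kappa$.

For the lower bound, we reduce $\mathrm{Eval}(\mathcal T_r)$ at width $k$ to two graph instances of pathwidth $k+O(\log N)$. Assume that every arc has weight $\pm1$ and at most one letter. It suffices to count the paths of value $1$ with each prescribed sign.

*Logic.* Create a *backbone*, which is a path whose vertices must keep all their incident edges. Attach each *logic vertex* to its own backbone vertex. We use three types:

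- degree set $\{1,3\}$ and two further edges, which are both present or both absent;
- degree set $\{1,4\}$ and three further edges, which are all present or all absent;
- degree set $\{2,3,4\}$ and three further edges, at least one of which is present.

A vertex with degree set $\{1\}$ placed between two logic vertices acts as a negating wire. We can thus represent any 3-CNF formula, with one edge selection for each satisfying assignment. Each variable becomes a chain of copies. The chain can expose extra edges, called *ports*, that carry the variable or its negation. Laying out the copies and the backbone along a decomposition of width $p$ gives pathwidth $O(p)$.

*Optional leaves and links.* An optional leaf at $x$ is a vertex with degree set $\{1\}$, adjacent to $x$ and incident with a port.

An optional link between $x$ and $x'$ uses a path $z,z'',z'$, all of whose vertices have degree set $\{2\}$. The vertex $z''$ has no other neighbors. The vertex $z$ is adjacent to $x$ and incident with a port. The vertex $z'$ is adjacent to $x'$ and has an optional leaf.

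One variable drives both ports, allowing two states. Either the path connects $x$ to $x'$, or it hangs from a logic vertex and ends in the leaf. A link to the backbone ends at an additional logic vertex with degree set $\{1,2\}$.

*Transfers.* Each slot is represented by a sequence of vertices with degree set $\{r\}$. Suppose its current vertex $x$ has degree $j$ so far. To transfer its role to a fresh vertex $x'$, do the following.

- If $1\le j<r$, link $x$ to $x'$, add $r-j-1$ leaves to $x$, and add $j-1$ leaves to $x'$.
- If $j=0$, link $x$ to the backbone and add $r-1$ leaves to $x$.
- If $j=r$, link $x'$ to the backbone and add $r-1$ leaves to $x'$.

The logic guesses $j$, and the degree requirement of $x$ accepts only the correct guess. Afterwards $x'$ has degree $j$. In the last case, it can receive no further edge from the simulated word.

*The instance.* Process the arcs in topological order of their tails. For each arc, introduce fresh vertices for the at most two slots that its letter touches. If the chosen path does not use the arc, transfer these slots unchanged. Otherwise proceed as follows.

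- For a swap, transfer the slots crosswise.
- For Edge, link the two current vertices and then transfer.
- For Root, link the current vertex to the backbone and then transfer.
- For Close$_j$, add $r-j$ leaves to the current vertex and leave its replacement fresh.

At the end, give each current vertex an edge to the backbone and $r-1$ leaves. This forces its previous degree to be zero.

Each arc needs only constantly many optional leaves and links. A register program of width $O(\log N)$ guesses the path and the transfer degrees, and sets the ports. It also checks the sign and checks that Root is used once. Represent this program by logic vertices as above.

A path admits one choice of transfer degrees meeting all degree requirements if its word has the required degrees and leaves the remaining vertices isolated. Otherwise it admits none. In the first case, remove the added pendant trees, suppress the inner vertices of links, and contract the transfer links and the backbone. The result is the multigraph described by the word, with the backbone as its special leaf. So the selected subgraph is a spanning tree exactly when the word has value $1$.

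The bags hold the $k$ current vertices, the local gadgets and $O(\log N)$ logic and backbone vertices. All degree sets lie in $\{1,\dots,r\}$ because $r\ge4$. Corollary 3 now gives the lower bound $(4r-2)^\kappa$. ∎

## 7 Concluding Remarks

For rational schemes on linear layouts, the rank determines both the algorithm and the hardness reduction. Three questions remain.

The first concerns computation modulo a fixed prime, where the base $2+\sqrt2$ of [7] arises. Our proof relies on semisimplicity. It may not adapt directly, since a conjecture of Lusztig and Williamson [17] predicts exponentially large composition multiplicities in that setting.

The second concerns treewidth. A join is a bilinear operation, and our basis need not make it sparse.

The third is the derandomization of Cut&Count. By Theorem 5, a deterministic $O^*((2r)^k)$ algorithm for degree-constrained spanning trees cannot come from a scheme in which all solutions contribute positively. It would need to use cancellation, nonlinear operations such as Gaussian elimination, or a table that does not respect permutations of the slots.
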